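\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Conv}{Conv}

\title{\bf Transitive actions on median spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the spaces $(\RR^n,\ell^1)$ are the only connected locally compact median spaces with a transitive isometry group. This removes the finite rank hypothesis from a theorem of Messaci. The result follows from a splitting theorem for all complete separable homogeneous median spaces, which also gives a characterization of the sequence space $\ell^1$. Without connectedness, we prove that a locally compact homogeneous median space is locally the product of $(\RR^n,\ell^1)$ with a compact weighted Hamming cube.
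\end{abstract}

\tableofcontents

\section{Introduction}

Median spaces provide a common setting for real trees, CAT$(0)$ cube complexes and $L^1$-spaces. In a metric space, the interval $[a,b]$ consists of the points $x$ with $d(a,x)+d(x,b)=d(a,b)$, and the space is median when $[a,b]$, $[b,c]$ and $[c,a]$ always have exactly one common point. Its rank is the supremum of the integers $k$ for which it contains $\{0,1\}^k$ as a median subalgebra. Spaces of infinite rank occur naturally, even among locally compact ones. The main examples are the spaces that Chatterji and Dru\c tu \cite{CD} associate with real hyperbolic spaces, and these have cocompact isometry groups.

Call a metric space $X$ \emph{homogeneous} if $\Isom(X)$ acts transitively on it. There are many homogeneous median spaces, among them the universal real trees \cite{DP}, the $L^1$-spaces, and the groups constructed by Azuelos \cite{Az}. Messaci proved that a homogeneous median space which is connected, locally compact and \emph{of finite rank} is isometric to $(\RR^n,\ell^1)$ \cite[Theorem 1.1]{Mes}. He also outlined an extension to actions with a dense orbit, again in finite rank. Our first result is that no hypothesis on the rank is needed.

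\begin{thm}\label{rigidity}
Let $X$ be a connected locally compact median space. If $X$ is homogeneous, or more generally if the closure of some orbit of $\Isom(X)$ has non-empty interior, then $X$ is isometric to $(\RR^n,\ell^1)$ for some $n\geq 0$.
\end{thm}

The proof in \cite{Mes} starts from a maximal family of pairwise transverse halfspaces and uses the hyperplanes that bound them. This is not possible in infinite rank: there are compact connected median spaces in which every halfspace is dense (Example \ref{dense_example}). Finite dimension is also assumed in the local cubulation theorem of Bestvina, Bromberg and Sageev \cite{BBS} for median structures on homology manifolds.

We deduce Theorem \ref{rigidity} from a statement that requires neither local compactness nor connectedness. Throughout the paper, products carry the sum metric.

\begin{thm}\label{splitting}
Let $X$ be a complete separable homogeneous median space. Then $X$ is isometric to $\ell^1(I)\times Z$, where $I$ is at most countable and $Z$ is a complete homogeneous median space with the following property: if $Z_0$ is a connected component of $Z$, then every halfspace of $Z_0$ is dense in $Z_0$.
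\end{thm}

The space $L^1([0,1])$ is an example of a connected factor $Z$. A mild condition excludes such factors. We say that a median space is \emph{convexly separated} if, whenever $x\neq y$, some convex neighbourhood of $x$ does not contain $y$. This holds for locally convex spaces, hence for all spaces of finite rank. It also holds for all median subspaces of $\ell^1(\NN)$, a space which is not itself locally convex in the median sense.

\begin{cor}\label{ell_one}
The complete separable connected homogeneous median spaces which are convexly separated are exactly $\ell^1(\NN)$ and the spaces $(\RR^n,\ell^1)$. The locally convex ones are the spaces $(\RR^n,\ell^1)$.
\end{cor}

Finally we describe the disconnected case. By a \emph{weighted median graph} we mean the vertex set of a CAT$(0)$ cube complex in which every hyperplane has a positive weight, the distance between two vertices being the total weight of the hyperplanes that separate them. A \emph{compact cube} is a space $\prod_{j\in J}\{0,\lambda_j\}$, where $\lambda_j>0$ and $\sum_j\lambda_j<\infty$. The set $J$ may be empty, finite or countably infinite.

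\begin{thm}\label{disconnected}
Let $X$ be a homogeneous median space.
\begin{enumerate}
\item Suppose that $X$ is complete and separable, and that it is either convexly separated or locally compact. Then $X$ is isometric to $\ell^1(I)\times Z$, where $Z$ is the completion of a weighted median graph. If $X$ has finite rank, then $I$ is finite and $Z$ is itself a weighted median graph.
\item Suppose that $X$ is locally compact. Then there are an integer $n\geq 0$ and a compact cube $Q$ such that $X$ is a disjoint union of open convex subsets isometric to $(\RR^n,\ell^1)\times Q$.
\end{enumerate}
\end{thm}

Every product $(\RR^n,\ell^1)\times Q$ is homogeneous and locally compact, so the second part gives the exact list of local models.

Our main tool is the open mapping theorem of Effros \cite{Eff}. We use it to turn a single non-dense halfspace into a convex arc, and then to extend this arc to a direct factor $\RR$. In the locally compact case the halfspace is found by a majority vote over a compact set of isometries, weighted by Haar measure. The link between majority votes and minimizers of the mean distance is classical for median graphs \cite{BB}. The use of halfspaces of measure $\frac12$ in Section \ref{section_disconnected} is modelled on \cite{CFI} and \cite{BT}.

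\subsection{Structure of the paper}

Section \ref{section_prelim} collects the background on median spaces and isometry groups. Section \ref{section_lines} studies convex lines and proves Theorem \ref{splitting} and Corollary \ref{ell_one}. In Section \ref{section_compact} we show that proper homogeneous median spaces are locally convex, and deduce Theorem \ref{rigidity}. Theorem \ref{disconnected} is proved in Section \ref{section_disconnected}. The last section gives examples showing that the hypotheses are needed, and states what remains open.

\section{Preliminaries}\label{section_prelim}

The facts on median spaces that we recall without proof can be found in \cite{Rol}, \cite{CDH}, \cite{Bow} and \cite{Fio}. We write $B(x,r)$ for the open ball.

\subsection{Median spaces and intervals}

Let $X$ be a median space, and let $m(a,b,c)$ be the common point of $[a,b]$, $[b,c]$ and $[c,a]$. The map $m$ is $1$-Lipschitz in each variable. A map preserving $m$ is a \textbf{\textit{median morphism}}. For all $a,b$, the map $m(a,b,\cdot)$ is a median morphism retracting $X$ onto $[a,b]$.

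A subset is \textbf{\textit{convex}} if it contains the interval between any two of its points. Intervals are closed and convex. Closures of convex sets are convex, and so are their preimages under median morphisms. We write $\Conv(A)$ for the convex hull of $A$. The space is \textbf{\textit{locally convex}} if every point has arbitrarily small convex neighbourhoods.

We order an interval $[a,b]$ by declaring $x\leq y$ when $x\in[a,y]$. It becomes a distributive lattice, with
\[
x\wedge y=m(a,x,y),\qquad x\vee y=m(b,x,y).
\]
If $x\leq y$, then $[x,y]=\{u : x\leq u\leq y\}$. The function $d(a,\cdot)$ embeds every chain of $[a,b]$ isometrically in $\RR$. An \textbf{\textit{edge}} is an interval with exactly two points.

\begin{lem}\label{chains}
Let $X$ be a complete median space. A maximal chain of $[a,b]$ is compact, and any two consecutive points of it form an edge. In particular, it either contains an edge or is a geodesic from $a$ to $b$. If $X$ is connected, then $X$ is geodesic.
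\end{lem}

\begin{proof}
The closure of a chain is a chain. A maximal chain is therefore complete and isometric to a bounded subset of $\RR$, hence compact. By maximality, no point lies strictly between two consecutive points. If $X$ is connected, then so are its intervals, being retracts, and there are no edges.
\end{proof}

For $\epsilon>0$, two points lie in the same \textbf{\textit{$\epsilon$-component}} if they are joined by a finite sequence with steps of length less than $\epsilon$. The $\epsilon$-components are open and closed.

\begin{rmk}\label{components}
Connected components and $\epsilon$-components are convex. Indeed, for $y\in[a,b]$ the $1$-Lipschitz map $m(a,y,\cdot)$ fixes $a$ and sends $b$ to $y$. Isometries permute the components of either kind, so these are homogeneous median spaces whenever $X$ is one.
\end{rmk}

\subsection{Halfspaces and projections}

A \textbf{\textit{halfspace}} is a subset $\hh$ such that $\hh$ and its complement $\hh^c$ are both convex and non-empty. Two halfspaces $\hh,\kk$ are \textbf{\textit{transverse}} if each of $\hh,\hh^c$ meets each of $\kk,\kk^c$. The rank equals the supremum of the sizes of finite families of pairwise transverse halfspaces.

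\begin{thm}[{\cite[Theorems 2.2 and 2.8]{Rol}}]\label{helly}
In a median space, a finite family of pairwise intersecting convex sets has a common point (Helly's theorem). Any two disjoint non-empty convex sets are separated by a halfspace.
\end{thm}

\begin{thm}[{\cite[Theorem 5.1]{CDH}}]\label{walls}
Let $X$ be a median space and let $o\in X$. Let $\Omega$ be the set of halfspaces not containing $o$, and put $S_x=\{\hh\in\Omega : x\in\hh\}$. There is a measure $\mu$ on $\Omega$ for which the sets $S_x$ are measurable and $\mu(S_x\triangle S_y)=d(x,y)$ for all $x,y\in X$.
\end{thm}

If $X$ is complete and $C$ is non-empty, closed and convex, there is a nearest point projection $\pi_C:X\to C$. It is a $1$-Lipschitz median morphism, and $\pi_C(x)\in[x,c]$ for all $x\in X$ and $c\in C$. The following properties are standard, see \cite{DS}.

\begin{lem}\label{projections}
Let $C,C'$ be non-empty closed convex subsets of a complete median space.
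\begin{enumerate}
\item If $A$ is convex, then $\pi_C(A)$ is convex. If moreover $A$ meets $C$, then $\pi_C(A)=A\cap C$.
\item The sets $\pi_C(C')$ and $\pi_{C'}(C)$ are closed, and $\pi_{C'}$ and $\pi_C$ restrict to mutually inverse isometries between them.
\end{enumerate}
\end{lem}

\begin{proof}
If $a,b\in A$ and $c\in[\pi_C(a),\pi_C(b)]$, then $c=\pi_C(m(a,b,c))$. If $a\in A$ and $c\in A\cap C$, then $\pi_C(a)\in[a,c]\subseteq A$. This proves (1).

Let $x=\pi_C(c')$ with $c'\in C'$. Then $\pi_{C'}(x)\in[x,c']$, and applying $\pi_C$ gives $\pi_C\pi_{C'}(x)=x$. So $\pi_C(C')$ is the fixed point set of $\pi_C\pi_{C'}$, and symmetrically for $\pi_{C'}(C)$. Mutually inverse $1$-Lipschitz maps are isometries.
\end{proof}

\subsection{Isometry groups}

If $X$ is a complete separable metric space, then $\Isom(X)$ is a Polish group for the topology of pointwise convergence \cite[9.B]{Kec}, and it acts continuously. If $X$ is proper, the Arzel\`a--Ascoli theorem shows that $\Isom(X)$ is locally compact and acts properly, so that its orbits are closed.

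\begin{thm}[Effros \cite{Eff}]\label{effros}
Let a Polish group $G$ act continuously and transitively on a Polish space $X$. For every $x\in X$ and every neighbourhood $U$ of the identity, the set $Ux$ is a neighbourhood of $x$.
\end{thm}

We mostly use it in the following form. Let $X$ be complete, separable and homogeneous, let $F\subseteq X$ be finite and let $\epsilon>0$. Then every point close enough to $x$ is the image of $x$ under an isometry that moves each point of $F$ by less than $\epsilon$.

\section{Convex lines in homogeneous median spaces}\label{section_lines}

In this section, $X$ is a complete separable homogeneous median space. A \textbf{\textit{convex arc}} is a convex subset isometric to a compact interval of $\RR$ of positive length. A \textbf{\textit{convex line}} is a convex subset isometric to $\RR$. Both are closed in $X$. We first produce convex arcs, and then show that they give rise to direct factors.

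\subsection{Existence of convex arcs}

\begin{prop}\label{arc}
If $X$ is connected and some halfspace of $X$ is not dense, then $X$ contains a convex arc.
\end{prop}

We begin with a consequence of Theorem \ref{effros} which fails as soon as homogeneity is dropped, for instance in a tripod.

\begin{lem}\label{interior}
The interior of a convex subset of $X$ is convex. Consequently, the closure of a non-dense halfspace is a halfspace.
\end{lem}

\begin{proof}
Let $a,b$ be interior points of a convex set $C$, and let $x\in[a,b]$. The isometries $g$ with $ga,gb\in C$ form a neighbourhood $U$ of the identity, and $Ux\subseteq C$. By Theorem \ref{effros}, $x$ is an interior point of $C$. For the second statement, note that the complement of $\overline{\hh}$ is the interior of $\hh^c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arc}]
By Lemma \ref{interior} there is a closed halfspace $\hh$. Choose $z\notin\hh$, and put $x=\pi_\hh(z)$ and $r=\frac12 d(z,x)$. By Theorem \ref{effros} there is $\delta>0$ such that each $y\in B(x,\delta)$ can be written $y=g_yx$, where $g_y$ is an isometry with $d(g_yz,z)<r$.

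The halfspace $g_y\hh$ contains $y$ and lies at distance $2r$ from $g_yz$. It is therefore disjoint from $B(z,r)$, and hence from $\Conv(B(z,r))$. This holds for every $y\in B(x,\delta)$, so $x$ does not belong to the closed convex set
\[
C=\overline{\Conv(B(z,r))}.
\]
Put $p=\pi_C(x)\neq x$, and order $[p,x]$ with least element $p$.

We claim that a point $y\in[p,x]\cap B(x,\delta)$ is not the join of two strictly smaller elements. Since $g_yz\in C$, we have $p\in[g_yz,x]$. Hence
\[
d(g_yz,u)=d(g_yz,p)+d(p,u)\qquad\text{for all } u\in[p,x].
\]
If $u<y$, this gives $d(g_yz,u)<d(g_yz,y)=2r$, so $u\notin g_y\hh$. Thus, for $u,v<y$, the point $u\vee v\in[u,v]$ lies in the convex set $(g_y\hh)^c$ and differs from $y$. This proves the claim.

As $[p,x]$ is connected, it contains a point $q$ with $0<d(q,x)<\delta$. The sublattice $[q,x]$ is contained in $B(x,\delta)$. By the claim it has no two incomparable elements, so it is a chain. It is also connected, so it is a convex arc.
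\end{proof}

\subsection{Splitting along a convex line}

Given a convex line $L$ with an isometric parametrization $\gamma:\RR\to L$, we call $f=\gamma^{-1}\circ\pi_L$ a \textbf{\textit{coordinate}} along $L$. It is a $1$-Lipschitz median morphism $X\to\RR$. In this subsection $X$ need not be connected.

\begin{prop}\label{factor}
Let $f$ be a coordinate along a convex line $L\subseteq X$, and let $Y=f^{-1}(0)$. Then $(f,\pi_Y):X\to\RR\times Y$ is a surjective isometry.
\end{prop}

The proof relies on two lemmas. The first one extends arcs to lines.

\begin{lem}\label{extension}
Every convex arc in $X$ has a subarc of positive length which lies in a convex line.
\end{lem}

\begin{proof}
Let $\gamma:[-3\epsilon,3\epsilon]\to J$ be an isometric parametrization of a convex arc. By Theorem \ref{effros} there are $t\in(0,\epsilon)$ and an isometry $g$ such that $g\gamma(0)=\gamma(t)$ and $g$ moves both endpoints of $J$ by less than $\epsilon$.

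The arcs $J$ and $gJ$ meet, so $J\cap gJ=\pi_J(gJ)$ by Lemma \ref{projections}. The points $\pi_J(g\gamma(\pm3\epsilon))$ are within $\epsilon$ of $\gamma(\pm3\epsilon)$. Hence $gJ$ contains $\gamma([-2\epsilon,2\epsilon])$. The orientations of $J$ and $gJ$ agree on this subarc, because
\[
\gamma(2\epsilon)\in[\gamma(t),\pi_J(g\gamma(3\epsilon))]\subseteq[g\gamma(0),g\gamma(3\epsilon)].
\]
It follows that $\gamma(s)=g\gamma(s-t)$ for $|s|\leq2\epsilon$. The restriction of $\gamma$ to $[-2\epsilon,2\epsilon]$ therefore extends to a map $\tilde\gamma:\RR\to X$ satisfying $\tilde\gamma(s+t)=g\tilde\gamma(s)$. On each interval $[kt-2\epsilon,kt+2\epsilon]$ with $k\in\ZZ$, this map is an isometric parametrization of a convex arc.

To conclude by induction that $\tilde\gamma$ parametrizes a convex line, it suffices to prove the following. Let $s_0<s_1<s_2<s_3$, and suppose that $\tilde\gamma$ isometrically parametrizes convex arcs $J_1$ on $[s_0,s_2]$ and $J_2$ on $[s_1,s_3]$. Then it does so on $[s_0,s_3]$.

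Put $a_i=\tilde\gamma(s_i)$, so that $J_1=[a_0,a_2]$ and $J_2=[a_1,a_3]$. Projecting the relation $a_2\in[a_1,a_3]$ to $J_1$ gives $a_2\in[a_1,\pi_{J_1}(a_3)]$. Since $a_2$ is an endpoint of $J_1$ distinct from $a_1$, we get $\pi_{J_1}(a_3)=a_2$. Thus $a_2\in[a_0,a_3]$, and $\tilde\gamma$ is a geodesic on $[s_0,s_3]$.

Now let $u$ belong to the lattice $[a_0,a_3]$. The point $u\vee a_1$ lies in the chain $J_2$, so it is comparable with $a_2$. If $u\vee a_1\leq a_2$, then $u\in J_1$. If $u\vee a_1\geq a_2$, distributivity gives $(u\wedge a_2)\vee a_1=a_2$. As $J_1$ is a chain and $a_1<a_2$, this forces $u\wedge a_2=a_2$, that is, $u\in J_2$. Hence $[a_0,a_3]=J_1\cup J_2$, as required.
\end{proof}

The second lemma says that two convex lines which run alongside each other for a while do so forever.

\begin{lem}\label{parallel}
Let $L,L'$ be convex lines in $X$. The restriction of $\pi_L$ to $L'$ is either constant or an isometry onto $L$.
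\end{lem}

\begin{proof}
Suppose that it is not constant. By Lemma \ref{projections} there are parametrizations $\gamma,\gamma'$ of $L,L'$ and a closed interval $K\subseteq\RR$ of positive length such that $\pi_L(L')=\gamma(K)$ and $\pi_L(\gamma'(t))=\gamma(t)$ for $t\in K$. We must show that $K=\RR$. If not, we may reparametrize so that $\max K=0$.

Let $f,f'$ be the corresponding coordinates. The map $f\circ\gamma'$ is a median morphism of $\RR$, hence monotone. It takes values in $K$ and is the identity on $K$, so
\begin{equation}\label{flat}
f(\gamma'(s))=0\qquad\text{for all } s\geq0.
\end{equation}
Let $u\in X$ satisfy $f(u)<0$, and choose $t\in K$ with $f(u)\leq t<0$. The convex set $\{f\leq t\}$ contains $u$ and meets $L'$, so it contains $\pi_{L'}(u)=\gamma'(f'(u))$. By \eqref{flat}, we have $f'(u)<0$.

The convex set $H=\{f\geq0\}$ therefore contains both open sets $\{f>0\}$ and $\{f'>0\}$. In particular $\gamma(1)$ and $\gamma'(1)$ are interior points of $H$. The point $\gamma(0)=\pi_L(\gamma'(1))$ lies in $[\gamma(1),\gamma'(1)]$, but it is not an interior point of $H$. This contradicts Lemma \ref{interior}.
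\end{proof}

In the second case of Lemma \ref{parallel} we call $L$ and $L'$ \textbf{\textit{parallel}}. This relation is symmetric by Lemma \ref{projections}(2). If $L$ and $L'$ are parallel, each fibre of $\pi_L$ is convex and meets $L'$, so Lemma \ref{projections}(1) gives
\begin{equation}\label{compose}
\pi_L=\pi_L\circ\pi_{L'}.
\end{equation}
Hence parallelism is an equivalence relation. The same lemma shows that two parallel lines which meet are equal.

\begin{proof}[Proof of Proposition \ref{factor}]
Let $P$ be the union of the convex lines parallel to $L$. We first show that $P$ is dense. Let $u\in X$ and $\epsilon>0$. Put $q=\pi_L(u)$ and fix $q'\in L\setminus\{q\}$. By Theorem \ref{effros} there is an isometry $g$ with $gq\in L\setminus\{q\}$ which moves $u$ by less than $\epsilon$ and moves $q$ and $q'$ by less than $\frac12d(q,q')$. Then $\pi_L(gq)\neq\pi_L(gq')$, so $gL$ is parallel to $L$. Since $gL$ meets $L$, we have $gL=L$. Consequently
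\[
\pi_L(gu)=gq\neq q=\pi_L(u).
\]
By Lemma \ref{projections}, the projection of $L$ to $[u,gu]$ is a convex arc on which $\pi_L$ is injective. By Lemma \ref{extension}, a subarc of it lies in a convex line, and this line is parallel to $L$ by Lemma \ref{parallel}. So $P$ meets $[u,gu]\subseteq B(u,\epsilon)$.

For $u\in P$ and $t\in\RR$, let $u_t$ be the point with $f(u_t)=t$ on the line through $u$ parallel to $L$. Put $Y_t=f^{-1}(t)$. Lemma \ref{projections}(1) gives $\pi_{Y_t}(u_s)=u_t$ for all $s,t$. Since projections are $1$-Lipschitz, $d(u_t,v_t)$ is independent of $t$ for $u,v\in P$. Moreover $u_t\in[u_s,v_t]$, so
\[
d(u_s,v_t)=|s-t|+d(u_0,v_0).
\]
Thus the continuous map $(f,\pi_Y)$ sends $P$ isometrically onto $\RR\times\pi_Y(P)$. These sets are dense in $X$ and in $\RR\times Y$ respectively, and $X$ is complete. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{splitting}}

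\begin{proof}[Proof of Theorem \ref{splitting}]
Fix $o\in X$. Let $(L_i)_{i\in I}$ be the convex lines through $o$, with coordinates $f_i$ vanishing at $o$. In the splitting of Proposition \ref{factor}, the sets $\RR\times\{y\}$ are convex lines parallel to $L$. Hence every convex line of $X$ is parallel to exactly one $L_i$.

Let $T_i^t$ be the translation by $t$ in the splitting along $L_i$. It moves each point by $|t|$ along a line parallel to $L_i$. So it adds $t$ to $f_i$ and, by Lemma \ref{parallel}, it preserves $f_j$ for $j\neq i$. The points $T_i^1o$ are at mutual distance at least $1$, so $I$ is at most countable. We take $I$ to be an initial segment of $\{1,2,\dots\}$.

Put $p_i(x)=T_i^{-f_i(x)}x$, and let $P_k=p_k\circ\dots\circ p_1$, with $P_0$ the identity. Applying Proposition \ref{factor} $k$ times gives
\begin{equation}\label{sum}
d(x,y)=\sum_{i\leq k}|f_i(x)-f_i(y)|+d(P_kx,P_ky).
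\end{equation}
Taking $y=o$, we see that $\sum_i|f_i(x)|\leq d(o,x)$. Since $d(P_{k-1}x,P_kx)=|f_k(x)|$, the sequence $(P_kx)$ terminates at, or converges to, a point $P_\infty x$ of the closed convex set
\[
Z=\{z\in X : f_i(z)=0\text{ for all } i\in I\}.
\]
By \eqref{sum}, the map $x\mapsto((f_i(x))_i,P_\infty x)$ embeds $X$ isometrically in $\ell^1(I)\times Z$. For $z\in Z$, it sends $T_1^{t_1}\cdots T_k^{t_k}z$ to $((t_1,\dots,t_k,0,\dots),z)$. Its image is therefore dense as well as complete, and the map is onto.

By \eqref{compose}, two points lie in the same slice $\{t\}\times Z$ exactly when they have the same projection to every convex line. Hence $\Isom(X)$ permutes the slices, and $Z$ is homogeneous. For the same reason a convex line meets $Z$ in at most one point, so Lemma \ref{extension} shows that $Z$ contains no convex arc.

A connected component $Z_0$ of $Z$ is a complete separable homogeneous median space by Remark \ref{components}. It contains no convex arc, so all its halfspaces are dense in it by Proposition \ref{arc}.
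\end{proof}

\begin{rmk}\label{separated_factor}
If $X$ is convexly separated, then $Z$ is totally disconnected. Indeed, suppose that a component $Z_0$ contains two distinct points $x,y$. Some convex neighbourhood of $x$ in $Z_0$ omits $y$. By Theorem \ref{helly}, a halfspace of $Z_0$ contains $y$ and misses this neighbourhood, so it is not dense.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{ell_one}]
If $X$ is connected and convexly separated, then $Z$ is a point by Remark \ref{separated_factor}. Conversely, $\ell^1(I)$ is convexly separated by its coordinate halfspaces, and it is locally convex when $I$ is finite. A convex neighbourhood of $0$ in $\ell^1(\NN)$ contains the vectors $\epsilon e_i$ for some $\epsilon>0$ and all $i$. It then contains all the sums $\epsilon(e_1+\dots+e_k)$, so it is unbounded. Thus $\ell^1(\NN)$ is not locally convex.
\end{proof}

\section{Transitive actions and local compactness}\label{section_compact}

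In view of Corollary \ref{ell_one}, the remaining step towards Theorem \ref{rigidity} is to construct small convex neighbourhoods.

\subsection{Local convexity}

\begin{prop}\label{local_convexity}
A proper homogeneous median space is locally convex.
\end{prop}

Let $X$ be a proper median space and let $o\in X$. Take $(\Omega,\mu)$ and $S_x$ as in Theorem \ref{walls}, and let $\chi_x\in L^1(\mu)$ be the indicator function of $S_x$. Then $\chi_o=0$ and $\|\chi_x-\chi_y\|_1=d(x,y)$. Let $\mathcal M\subseteq L^1(\mu)$ be the closure of the set of convex combinations, in the linear sense, of the functions $\chi_x$. Each $\tau\in\mathcal M$ takes values in $[0,1]$, so
\begin{equation}\label{affine}
\|\chi_y-\tau\|_1=\mu(S_y)+\int_\Omega(1-2\chi_y)\,\tau\,d\mu .
\end{equation}
In particular this quantity is an affine function of $\tau$. We need the following form of the majority rule.

\begin{lem}\label{majority}
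For $\tau\in\mathcal M$, the function $y\mapsto\|\chi_y-\tau\|_1$ attains its minimum on $X$. If $c$ is a minimizer, then $\tau\geq\frac12$ almost everywhere on $S_c$.
\end{lem}

\begin{proof}
The function is continuous and is at least $d(o,y)-\|\tau\|_1$, so it attains its minimum. Pointwise, we have $|\chi_y-\tau|\geq\min(\tau,1-\tau)$, and equality at a point of $S_y$ means that $\tau\geq\frac12$ there. It therefore suffices to prove that
\begin{equation}\label{minimum}
\inf_{y\in X}\|\chi_y-\tau\|_1=\int_\Omega\min(\tau,1-\tau)\,d\mu .
\end{equation}
Both sides are $1$-Lipschitz in $\tau$. By density, we may assume that
\[
\tau=\frac1{2k+1}\sum_{i=1}^{2k+1}\chi_{x_i},
\]
where repetitions among the $x_i$ are allowed. The sets $\Conv(\{x_i : i\in A\})$ with $|A|=k+1$ intersect pairwise, so they have a common point $c$ by Helly's theorem. This point lies in every halfspace that contains a majority of the $x_i$. Hence $S_c=\{\tau>\frac12\}$, which gives \eqref{minimum}.
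\end{proof}

\begin{proof}[Proof of Proposition \ref{local_convexity}]
Let $G=\Isom(X)$ and let $r>0$. The set $U=\{g\in G : d(o,go)\leq r\}$ is a compact neighbourhood of the identity. Let $\eta$ be the left Haar measure with $\eta(U)=1$. For $g\in G$, define the Bochner integral
\[
\tau_g=\int_{gU}\chi_{ko}\,d\eta(k)\in\mathcal M,
\]
and write $\tau$ for $\tau_{\mathrm{id}}$. Note that $\|\tau\|_1\leq r$. By \eqref{affine} and the left invariance of $\eta$,
\[
\|\chi_{gy}-\tau_g\|_1=\int_{gU}d(gy,ko)\,d\eta(k)=\int_U d(y,ko)\,d\eta(k)=\|\chi_y-\tau\|_1 .
\]
Choose a minimizer $c$ for $\tau$. Then $gc$ is a minimizer for $\tau_g$, so $\tau_g\geq\frac12$ almost everywhere on $S_{gc}$ by Lemma \ref{majority}.

Since translation is continuous on $L^1(G)$, the set $W=\{g : \eta(gU\setminus U)<\frac14\}$ is a neighbourhood of the identity. For $g\in W$ we have $\tau_g\leq\tau+\frac14$ almost everywhere. It follows that $Wc$ is contained in
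\[
C=\{y\in X : \tau\geq\tfrac14\text{ almost everywhere on } S_y\}.
\]
By Theorem \ref{effros}, $C$ is a neighbourhood of $c$. It is convex, because $y\in[a,b]$ implies $S_y\subseteq S_a\cup S_b$. Its diameter is at most
\[
\mu(\{\tau\geq\tfrac14\})\leq4\|\tau\|_1\leq4r .
\]
By homogeneity, every point of $X$ has a convex neighbourhood of diameter at most $4r$.
\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $G=\Isom(X)$, and suppose that the interior $O$ of $\overline{Gx}$ is non-empty. If $y\in\overline{Gx}$, then $d(x,Gy)=d(y,Gx)=0$, so $\overline{Gy}=\overline{Gx}$. Hence $Gy$ meets the $G$-invariant open set $O$, and $y\in O$. Thus $\overline{Gx}$ is open and closed, and $Gx$ is dense.

Choose $r>0$ such that the closed ball of radius $2r$ about $x$ is compact. By density of $Gx$, all closed balls of radius $r$ are compact, so $X$ is complete. It is then geodesic by Lemma \ref{chains}, and proper by the Hopf--Rinow theorem. In particular $X$ is separable and $Gx$ is closed, so $X$ is homogeneous. By Proposition \ref{local_convexity} it is locally convex, and Corollary \ref{ell_one} shows that it is isometric to some $(\RR^n,\ell^1)$.
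\end{proof}

\section{Transitive actions on disconnected median spaces}\label{section_disconnected}

To prove Theorem \ref{disconnected}, we describe the factor $Z$ of Theorem \ref{splitting} when its connected components are points.

\subsection{The totally disconnected factor}

\begin{prop}\label{graph}
Let $Z$ be a complete separable homogeneous median space which is totally disconnected.
\begin{enumerate}
\item The space $Z$ has a dense convex subset $V$ which is a weighted median graph.
\item If $Z$ has finite rank, then $V=Z$.
\item If $Z$ is compact, then it is isometric to a compact cube.
\end{enumerate}
\end{prop}

We say that a halfspace $\hh$ is \textbf{\textit{dual}} to an edge $\{p,q\}$ if it contains exactly one of the two points, say $q$. In that case $\hh=\{y : m(p,q,y)=q\}$. So each edge has exactly two dual halfspaces, which are complementary, open and closed. Moreover $d(\hh,\hh^c)=d(p,q)$. We denote this number by $\lambda(\hh)$. An \textbf{\textit{edge path}} is a finite sequence in which any two consecutive points form an edge.

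\begin{lem}\label{finite_path}
Let $Z$ be as in Proposition \ref{graph}, and let $\hh$ be dual to an edge. Then every $a\in Z$ is joined to $\pi_\hh(a)$ by an edge path.
\end{lem}

\begin{proof}
Let $\hh$ be dual to $\{p,q\}$, with $q\in\hh$. If an isometry $g$ moves $p$ and $q$ by less than $\lambda(\hh)$, then $gq\in\hh$ and $gp\notin\hh$. Both $\hh$ and $g\hh$ are then dual to $\{gp,gq\}$ and contain $gq$, so $g\hh=\hh$. The stabilizer of $\hh$ is thus open, and Theorem \ref{effros} shows that $d(\cdot,\hh)$ is locally constant.

On a maximal chain of $[a,\pi_\hh(a)]$ this function equals $d(\cdot,\pi_\hh(a))$, so it is injective. The chain is therefore discrete. By Lemma \ref{chains} it is finite and forms an edge path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
Fix $o\in Z$. Let $V$ be the set of points joined to $o$ by an edge path, and let $\EE$ be the set of halfspaces which are dual to an edge and do not contain $o$.

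(1) By Lemma \ref{projections}(1), a projection sends an edge to an edge or to a point. If $u,v\in V$ and $y\in[u,v]$, projecting an edge path from $u$ to $v$ onto $[u,y]$ shows that $y\in V$. So $V$ is convex.

Suppose that some point $b$ lies outside $\overline V$, and put $a=\pi_{\overline V}(b)$. By Lemma \ref{chains}, the interval $[a,b]$ contains an edge $\{p,q\}$ with $p<q$. The dual halfspace $\hh$ containing $q$ contains $b$ but not $a$. By Lemma \ref{projections}(1), it is disjoint from $\overline V$. However $\pi_\hh(o)\in V$ by Lemma \ref{finite_path}. This contradiction shows that $V$ is dense.

A halfspace separating two points of $V$ is dual to an edge of any edge path joining them. So there are only finitely many such halfspaces, and the intervals of $V$ are finite. Hence $V$ is the vertex set of a CAT$(0)$ cube complex \cite[Theorem 10.3]{Rol}, whose hyperplanes correspond to the elements of $\EE$. A maximal chain of $[x,y]$ crosses exactly once each hyperplane separating $x$ and $y$, and no other. Therefore
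\begin{equation}\label{hamming}
d(x,y)=\sum_{\hh\in\EE}\lambda(\hh)\,|\mathbf 1_\hh(x)-\mathbf 1_\hh(y)|
\end{equation}
for $x,y\in V$, which proves (1). The isometric embedding $x\mapsto(\lambda(\hh)\mathbf 1_\hh(x))_{\hh}$ of $V$ in $\ell^1(\EE)$ extends to $Z$. As the functions $\mathbf 1_\hh$ are continuous, \eqref{hamming} holds for all $x,y\in Z$.

(2) Suppose that $b\in Z\setminus V$. The set $V\cap[o,b]=\pi_{[o,b]}(V)$ accumulates at $b$, so it is infinite. By \eqref{hamming}, the set $\EE_b=\{\hh\in\EE : b\in\hh\}$ is infinite too. Two elements of $\EE_b$ are either nested or transverse. If the rank is finite, Ramsey's theorem gives an infinite chain in $\EE_b$.

Let $\hh$ belong to this chain. An element of $\EE_b$ containing $\hh$ separates $o$ from $\pi_\hh(o)$, and an element contained in $\hh$ separates $b$ from $\pi_{\hh^c}(b)$. By Lemma \ref{finite_path} there are only finitely many of each kind, a contradiction.

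(3) If $Z$ is compact, then so is $\Isom(Z)$, and Haar measure induces an invariant probability measure $\nu$ on $Z$ with full support. Consider the halfspaces which are dual to edges and have measure greater than $\frac12$. They intersect pairwise, so their intersection is non-empty by Helly's theorem and compactness. This intersection is invariant, hence equal to $Z$. Since halfspaces are proper subsets, the family is empty. Thus every halfspace dual to an edge has measure exactly $\frac12$.

Two nested open and closed sets of the same measure are equal. It follows that distinct elements of $\EE$ are transverse. By Helly's theorem and compactness again, the map $x\mapsto(\mathbf 1_\hh(x))_\hh$ sends $Z$ onto $\{0,1\}^{\EE}$. Now \eqref{hamming} shows that $\sum_\hh\lambda(\hh)<\infty$ and that $Z$ is isometric to $\prod_{\hh\in\EE}\{0,\lambda(\hh)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{disconnected}}

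\begin{proof}[Proof of Theorem \ref{disconnected}]
(1) Write $X=\ell^1(I)\times Z$ as in Theorem \ref{splitting}. If $X$ is convexly separated, then $Z$ is totally disconnected by Remark \ref{separated_factor}. If $X$ is locally compact, each component of $Z$ is isometric to some $(\RR^k,\ell^1)$ by Theorem \ref{rigidity}. It has no non-dense halfspace, so $k=0$, and $Z$ is again totally disconnected. Proposition \ref{graph} now applies. The set $I$ is finite if $X$ has finite rank, and also if $X$ is locally compact.

(2) By homogeneity there is $r>0$ such that all closed balls of radius $2r$ are compact. So $X$ is complete, and the $r$-neighbourhood of a relatively compact set is relatively compact. It follows that an $r$-component $X'$ of $X$ is $\sigma$-compact, hence separable. By Remark \ref{components} and the proof of (1), we have $X'=(\RR^n,\ell^1)\times Z$, where $Z$ is homogeneous, locally compact and totally disconnected.

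The space $Z$ has a non-empty compact open subset $K$. Choose $\epsilon\in(0,r)$ such that the $\epsilon$-neighbourhood of $K$ equals $K$, and let $Q\subseteq K$ be an $\epsilon$-component of $Z$. By Remark \ref{components} and Proposition \ref{graph}(3), $Q$ is a compact cube. The set $\RR^n\times Q$ is an $\epsilon$-component of $X$. The $\epsilon$-components of $X$ are open, convex and mutually isometric, and they form the required partition.
\end{proof}

\section{Discussion of the hypotheses}

We first show that Proposition \ref{local_convexity} really depends on homogeneity: compactness alone gives no control on halfspaces. Compact topological lattices with a similar behaviour were constructed by Lawson \cite{Law}.

\begin{exm}\label{dense_example}
Equip the set of sequences $\omega=(\omega_i)_{i\geq1}$ in $\{0,1\}$ with the uniform product measure, and let $\omega^i$ be obtained from $\omega$ by changing its $i$-th term. Let $K\subseteq L^1$ consist of the functions satisfying, almost everywhere,
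\[
0\leq f\leq1\qquad\text{and}\qquad |f(\omega)-f(\omega^i)|\leq\frac1i\quad\text{for all } i.
\]
This set is closed, and it is stable under pointwise maxima and minima, so it is a median space. It contains the linear segment between any two of its points, so it is connected. Let $E_N$ be the conditional expectation on the first $N$ terms. Orthogonality of martingale differences gives $\|f-E_Nf\|_2^2\leq\sum_{i>N}i^{-2}$ for $f\in K$, so $K$ is compact.

For $\sigma\in\{0,1\}^N$, define $u_\sigma\in K$ by
\[
u_\sigma(\omega)=\max\Big(0,\ 1-\sum_{i\leq N}\frac{|\omega_i-\sigma_i|}{i}\Big).
\]
We have $\max_\sigma u_\sigma=1$. The norm $\|u_\sigma\|_1$ depends only on $N$ and tends to $0$, because $\sum_i\omega_i/i$ diverges almost surely. Let $C\subseteq K$ be convex in the median sense, with an interior point $f$. For large $N$, it contains all the functions $\max(f,u_\sigma)$ and $\min(f,1-u_\sigma)$. Convex sets are stable under maxima and minima, so $C$ contains the constants $0$ and $1$. The interval between these is $K$, so $C=K$. Thus every halfspace of $K$ is dense.
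\end{exm}

The next examples concern the other assumptions. Free products of subgroups of $\RR$ are given the left invariant metric for which the length of a reduced word is the sum of the absolute values of its syllables.

\begin{itemize}
\item No hypothesis can be omitted from Corollary \ref{ell_one}. Without separability there are the universal real trees \cite{DP}. Without completeness there is the space of finitely supported sequences in $\ell^1(\NN)$. Without connectedness there is $\ZZ$, and without convex separation there is $L^1([0,1])$.
\item A dense orbit is enough in Theorem \ref{rigidity}, but not in Corollary \ref{ell_one}. The completion of $\QQ*\QQ$ is a separable real tree with a dense orbit, and it is not a line.
\item Isometries cannot be replaced by similarities in Theorem \ref{rigidity}. The set $\{(s,t) : s<t\}$ is a connected locally compact median subspace of $(\RR^2,\ell^1)$ which is not complete. The increasing affine maps of $\RR$, acting diagonally, are transitive on it.
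\item The local splitting in Theorem \ref{disconnected}(2) need not be global when $X$ is not separable. The group $\RR*\ZZ$ is a homogeneous median space locally isometric to $\RR$. It has rank one and is not a line, so it has no direct factor $\RR$.
\end{itemize}

We have not classified the factors $Z$ of Theorem \ref{splitting} that have non-trivial connected components. In particular, we do not know whether Corollary \ref{ell_one} remains true when convex separation is replaced by compactness of intervals.

\begin{thebibliography}{99}

\bibitem{Az} P. Azuelos, \emph{A guide to constructing free transitive actions on median spaces}, arXiv:2507.22230.

\bibitem{BT} U. Bader and A. Taller, \emph{Balanced measures on compact median algebras}, arXiv:2101.00437.

\bibitem{BB} H.-J. Bandelt and J.-P. Barth\'el\'emy, \emph{Medians in median graphs}, Discrete Appl. Math. 8 (1984), 131--142.

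\bibitem{BBS} M. Bestvina, K. Bromberg and M. Sageev, \emph{Topological median algebra structures on ER homology manifolds I: local cubulation}, arXiv:2512.09875.

\bibitem{Bow} B. H. Bowditch, \emph{Some properties of median metric spaces}, Groups Geom. Dyn. 10 (2016), 279--317.

\bibitem{CD} I. Chatterji and C. Dru\c tu, \emph{Median geometry for spaces with measured walls and for groups}, arXiv:1708.00254.

\bibitem{CDH} I. Chatterji, C. Dru\c tu and F. Haglund, \emph{Kazhdan and Haagerup properties from the median viewpoint}, Adv. Math. 225 (2010), 882--921.

\bibitem{CFI} I. Chatterji, T. Fern\'os and A. Iozzi, \emph{The median class and superrigidity of actions on CAT$(0)$ cube complexes}, J. Topol. 9 (2016), 349--400.

\bibitem{DS} A. W. M. Dress and R. Scharlau, \emph{Gated sets in metric spaces}, Aequationes Math. 34 (1987), 112--120.

\bibitem{DP} A. Dyubina and I. Polterovich, \emph{Explicit constructions of universal $\RR$-trees and asymptotic geometry of hyperbolic spaces}, Bull. London Math. Soc. 33 (2001), 727--734.

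\bibitem{Eff} E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965), 38--55.

\bibitem{Fio} E. Fioravanti, \emph{Roller boundaries for median spaces and algebras}, Algebr. Geom. Topol. 20 (2020), 1325--1370.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Law} J. D. Lawson, \emph{Lattices with no interval homomorphisms}, Pacific J. Math. 32 (1970), 459--465.

\bibitem{Mes} L. Messaci, \emph{Isometric actions on locally compact finite rank median spaces}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/868; arXiv:2309.10760.

\bibitem{Rol} M. Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg, 1998; arXiv:1607.07747.

\end{thebibliography}

\end{document}
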